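# Domains of attraction of self-similar solutions in one-dimensional kinetic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which initial data of a Kac-like equation, with gain term given by an $N$-linear smoothing transformation, are attracted by a self-similar solution. Let the collision coefficients be nonarithmetic and the datum symmetric or nonnegative. We prove that some rescaling of the solution has a nonzero limit if and only if the logarithmic exponent of the datum, capped at the critical exponent of the model, exists and is positive. No regular variation is required, and the coefficients need only a finite moment of some positive order. The condition is necessary for every datum. For exponents other than one it is also sufficient for every datum, up to a slow modulation of the skewness which in general cannot be removed. Below the critical exponent, the domain of attraction of each stable-mixture profile is described by the linearized equation, for all coefficients and all data.

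*AMS classification:* Primary 60F05; secondary 82C40, 60J80.

*Keywords:* Kac model, self-similar solution, smoothing transformation, branching random walk, ratio limit theorem.

## 1. Introduction

Let $A=(A_1,\dots,A_N)$ be a random vector with nonnegative entries, and let $\phi_0$ be the characteristic function of a real random variable $X_0$. The subject of this paper is the Cauchy problem
$$
\partial_t\phi(t,\xi)+\phi(t,\xi)=\mathbb E\prod_{i=1}^N\phi(t,A_i\xi),\qquad \phi(0,\cdot)=\phi_0. \tag{1.1}
$$
It covers Kac-type and inelastic Maxwell models, as well as models of wealth exchange; see [5, 7]. Its solution $\phi(t,\cdot)$ is the characteristic function of a random variable $V_t$.

A characteristic function $w$ is a *self-similar profile of rate $c$* if $w(e^{ct}\xi)$ solves the equation. Equivalently,
$$
w(\xi)=\mathbb E\prod_{i=1}^N w(\Theta^cA_i\xi), \tag{1.2}
$$
where $\Theta$ is uniform on $(0,1)$ and independent of $A$.

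Bassetti and Ladelli [5], extending work of Bobylev, Cercignani and Gamba [7], proved that $e^{-ct}V_t$ converges to a profile for a suitable $c$. They assume that $X_0$ is in the domain of normal attraction of a stable law whose index is smaller than a critical exponent $\gamma^*$. The index $\gamma^*$ was treated in [8], and lighter tails in [11], under further assumptions on $A$.

We ask for a necessary and sufficient condition: for which $X_0$ is there any function $b$ such that $V_t/b(t)$ has a nonzero limit in distribution? For symmetric or nonnegative data and nonarithmetic $A$, the answer depends only on the logarithmic order of the tail of $X_0$. In particular, stable mixtures arise from data that are in no stable domain of attraction.

The main step is a ratio limit theorem for the nonlinear equation, Proposition 4.1. It implies that all limit points of the rescaled solution solve (1.2). Its proof does not require the precise normalization, and it is the same at and below the critical exponent.

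Section 2 states the results and compares them with earlier work. Section 3 recalls the representation of the solution by random trees. Section 4 states the intermediate limit theorems, and Section 5 contains the proofs.

## 2. Main results

With $0^0=0$, set
$$
\mathcal S(s)=\mathbb E\sum_{i=1}^N A_i^s-1,\qquad \mu(s)=\frac{\mathcal S(s)}s .
$$
Our standing assumptions are
$$
\mathcal S(0)>0,\qquad \mathcal S(s)<\infty\ \text{ for some }s>0,\qquad P\{X_0=0\}<1. \tag{2.1}
$$
We call $A$ *arithmetic* if, for some $r\ge1$, all the $A_i$ belong to $\{0\}\cup r^{\mathbb Z}$ almost surely.

Let $(0,\gamma^*)$, with $0<\gamma^*\le\infty$, be the maximal interval on which $\mu$ is finite and strictly decreasing, and put $c_*=\inf\mu$. By convexity of $\mathcal S$, the function $\mu$ takes each finite value at most twice, and $\mu(\gamma^*)=c_*$ if $\gamma^*<\infty$. The set of admissible exponents is
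$$I=(0,\min(2,\gamma^*)].$$

A continuous function $b:[0,\infty)\to(0,\infty)$ *has rate $c$* if $b(t+s)/b(t)\to e^{cs}$ as $t\to\infty$, for every $s>0$. Potter's bounds then give, for each $\varepsilon>0$,
$$
C^{-1}e^{(c-\varepsilon)s}\le b(t+s)/b(t)\le Ce^{(c+\varepsilon)s}\qquad(s,t\ge0). \tag{2.2}
$$
Characteristic functions will be written for $\xi>0$ only. Constants $C$ may change from line to line and never depend on $t$ or $\xi$.

Put $\omega(\xi)=\sup_{0<\eta\le\xi}|1-\phi_0(\eta)|$. Our condition on the datum, for $\alpha\in I$, is
$$
\lim_{\xi\downarrow0}\ \min\Big(\gamma^*,\frac{\log\omega(\xi)}{\log\xi}\Big)=\alpha. \tag{$K_\alpha$}
$$
When $\alpha=1$ we shall sometimes assume one of the following conditions on the drift.

- $(D_1)$ For some $p>1$, $\ |\operatorname{Im}\phi_0(\xi)|\le C\,\mathbb E\min(1,|\xi X_0|^p)$.
- $(D_2)$ For one choice of sign, $\ \liminf_{x\to\infty}\pm\mathbb E[X_0;|X_0|\le x]\big/\mathbb E[|X_0|;|X_0|\le x]>0$.

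Symmetric data satisfy $(D_1)$. Nonnegative data, and data with a finite nonzero mean, satisfy $(D_2)$.

To express $(K_\alpha)$ in terms of the law of $X_0$, consider
$$
\mathbb E|X_0|^\theta<\infty\ \text{ for all }0<\theta<\alpha,\qquad\text{and }\ \mathbb EX_0=0\ \text{ if }\alpha>1, \tag{2.3}
$$
$$
\lim_{x\to\infty}\frac{\log P\{|X_0|>x\}}{\log x}=-\alpha. \tag{2.4}
$$

**Lemma 2.1.** *If $\alpha=\min(2,\gamma^*)$, or if $\alpha=1$ and $(D_2)$ holds, then $(K_\alpha)$ is equivalent to (2.3). If $\alpha<\min(2,\gamma^*)$, and either $\alpha\neq1$ or $(D_1)$ holds, then $(K_\alpha)$ is equivalent to (2.3) together with (2.4).*

### 2.1. Convergence to self-similar solutions

Let $\mathcal C_\alpha$ be the closed sector $|\arg\kappa|\le\frac\pi2\min(\alpha,2-\alpha)$, including $0$. The functions $e^{-\kappa\xi^\alpha}$, $\kappa\in\mathcal C_\alpha$, are the strictly $\alpha$-stable characteristic functions. The limits below are their mixtures
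$$
w_{\alpha,\kappa}(\xi)=\mathbb E\,e^{-\kappa\xi^\alpha Z_\alpha},
$$
where $Z_\alpha\ge0$ is a fixed nonzero solution of
$$
Z\overset{\mathcal L}=\Theta^{\mathcal S(\alpha)}\sum_{i=1}^NA_i^\alpha Z^{(i)}. \tag{2.5}
$$
Here the $Z^{(i)}$ are independent copies of $Z$, independent of $(\Theta,A)$. The following facts are known.

**Proposition 2.2.** *Let $\alpha\in I$.*

*(i) ([2]; [3, Theorems 2.1 and 2.2].) Suppose that $A$ is nonarithmetic or $\mu(\alpha)\ne0$. Then $Z_\alpha$ exists and is unique in law up to a constant factor. The profiles of rate $\mu(\alpha)$ are exactly the $w_{\alpha,\kappa}$ with $\kappa\in\mathcal C_\alpha$.*

*(ii) ([5, Proposition 2.1].) If $\alpha<\gamma^*$, then for every $A$ equation (2.5) has a unique nonnegative solution with mean one. It satisfies $\mathbb EZ^{\delta/\alpha}<\infty$ for $0<\delta<\gamma^*$.*

The hypotheses of [3] hold because the finitely many weights $\Theta^{\mu(\alpha)}A_i$ are nonarithmetic, and
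$$
\mathbb E\sum_i(\Theta^{\mu(\alpha)}A_i)^s=\frac{1+\mathcal S(s)}{1+s\mu(\alpha)}
$$
is finite and greater than one on $[0,\alpha)$, and equals one at $\alpha$. When $\alpha<\gamma^*$ we always take $\mathbb EZ_\alpha=1$.

For $\kappa\ne0$, the law of $w_{\alpha,\kappa}$ gives mass $P\{Z_\alpha>0\}\big(\frac12-\frac{\arg\kappa}{\pi\alpha}\big)$ to $(0,\infty)$, by the positivity formula for stable laws [17]. Also, $|\kappa|^{1/\alpha}$ is a scale parameter. Hence $w_{\alpha,\kappa}$ determines $\kappa$.

**Theorem 2.3.** *Let $A$ be nonarithmetic, and let $X_0$ be symmetric or nonnegative. The following are equivalent.*

*(a) For some positive function $b$, $V_t/b(t)$ converges in distribution to a law other than $\delta_0$.*

*(b) $(K_\alpha)$ holds for some $\alpha\in I$.*

*In this case $b$ is asymptotic to a function of rate $\mu(\alpha)$. The limit is $w_{\alpha,\kappa}$, with $\arg\kappa=0$ for symmetric data and $\arg\kappa=-\pi\alpha/2$ for nonnegative data. The convergence holds in every Wasserstein distance of order less than $\alpha$.*

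For general data the skewness of the profile may drift. Call a function $\kappa$ *slow* if $\kappa(t+s)-\kappa(t)\to0$ for every $s>0$. We say that the solution is *asymptotically self-similar with exponent $\alpha$* if
$$
\phi(t,\xi/a(t))-w_{\alpha,\kappa(t)}(\xi)\longrightarrow0\qquad(\xi>0) \tag{2.6}
$$
for some $a$ of rate $\mu(\alpha)$ and some slow $\kappa$ with values in a compact subset of $\mathcal C_\alpha\setminus\{0\}$.

**Theorem 2.4.** *Let $X_0$ be arbitrary.*

*(i) Let $A$ be arbitrary. If $V_t/b(t)$ converges to a law other than $\delta_0$, then $b$ is asymptotic to a function of some rate $c$, and the limit is a profile of rate $c$.*

*(ii) Let $A$ be arbitrary and let $b$ have rate $c$. Suppose that $V_t/b(t)$ is tight and does not have $\delta_0$ as a limit point. Then $c=\mu(\alpha)$ for some $\alpha\in I$, and $(K_\alpha)$ holds.*

*(iii) Let $A$ be nonarithmetic and assume $(K_\alpha)$. If $\alpha=1$, assume also $(D_1)$ or $(D_2)$. Then the solution is asymptotically self-similar with exponent $\alpha$.*

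Thus, for nonarithmetic $A$ and $\alpha\ne1$, asymptotic self-similarity with exponent $\alpha$ is equivalent to $(K_\alpha)$. Under (2.6), by convergence of types, some rescaling of $V_t$ has a nonzero limit exactly when $\arg\kappa(t)$ converges. One can then take $b=a|\kappa|^{1/\alpha}$. This is automatic for $\alpha=2$.

### 2.2. Domains of attraction below the critical exponent

The linearization of (1.1) at $\phi=1$ is solved by
$$
\Psi_t(\xi)=\int(1-e^{i\xi x})\,\nu_t(dx),\qquad \nu_t=e^{-t}\sum_{k\ge0}\frac{t^k}{k!}\,\mathcal A^k\nu_0 .
$$
Here $\nu_0$ is the law of $X_0$, and $\int f\,d(\mathcal A\nu)=\mathbb E\sum_{i:A_i>0}\int f(A_ix)\,\nu(dx)$.

**Theorem 2.5.** *Let $A$ and $X_0$ be arbitrary, and let $\alpha\in I$ with $\alpha<\gamma^*$. Let $b$ have rate $\mu(\alpha)$, and let $\kappa:[0,\infty)\to\mathcal C_\alpha$ be bounded and slow. The following are equivalent.*

*(a) $\phi(t,\xi/b(t))-w_{\alpha,\kappa(t)}(\xi)\to0$ for every $\xi>0$.*

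*(b) $\Psi_t(\xi/b(t))-\kappa(t)\xi^\alpha\to0$ for every $\xi>0$.*

For constant $\kappa\ne0$ this describes the whole domain of attraction of $w_{\alpha,\kappa}$. Together with Theorem 2.4 it also gives an explicit normalization.

**Corollary 2.6.** *Let $A$ be nonarithmetic, and assume $(K_\alpha)$ with $\alpha<\min(2,\gamma^*)$ and $\alpha\ne1$. Put*
$$b(t)=\inf\{y>0:\nu_t\{|x|>y\}\le1\}.$$
*Some rescaling of $V_t$ has a nonzero limit if and only if $\nu_t\{x>b(t)\}$ converges, and then $b$ is such a rescaling. This is the case whenever $P\{X_0>x\}/P\{|X_0|>x\}$ converges as $x\to\infty$.*

The modulation, the condition at $\alpha=1$ and the nonarithmetic hypothesis cannot be omitted from Theorem 2.4(iii).

**Proposition 2.7.** *Let $0<\alpha<\min(2,\gamma^*)$. In each of the following cases there is a datum satisfying $(K_\alpha)$ with the stated property.*

*(i) If $A$ is nonarithmetic and $\alpha\ne1$: no rescaling of $V_t$ has a nonzero limit.*

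*(ii) If $\alpha=1$: the solution is not asymptotically self-similar.*

*(iii) If $A$ is arithmetic and $\mu(\alpha)\ne0$: the datum is symmetric, the solution is not asymptotically self-similar, and no rescaling has a nonzero limit.*

### 2.3. Comparison with previous results

The earlier convergence theorems are as follows; see also the account in [10].

| Reference | Datum | Assumption on $A$ | Normalization |
|---|---|---|---|
| [5, Theorem 2.2] | normal attraction, index $\gamma$ | $\gamma<\gamma^*$ | $e^{\mu(\gamma)t}$ |
| [8] | normal attraction, index $\gamma^*$ | $\mathcal S$ finite beyond $\gamma^*$ | $t^{-1/(2\gamma^*)}e^{c_*t}$ |
| [11] | a finite moment of order in $(\gamma^*,2]$, centered if that order exceeds one | $\mathcal S'(\gamma^*)=\mu(\gamma^*)$, logarithmic moment conditions, a nonlattice condition | $t^{-3/(2\gamma^*)}e^{c_*t}$ |

The convergence in [5] is a special case of Theorem 2.5; see the remark after (5.14).

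Theorem 2.3 allows data that none of these results covers. Examples are tails of order $x^{-\gamma}$ with nonvanishing log-periodic oscillation and, when $\gamma^*\le2$, every symmetric datum whose moments of order less than $\gamma^*$ are finite. It also allows coefficients for which $\mu$ is still strictly decreasing, with negative derivative, at the point beyond which it is infinite. For these the tangency condition of [8, 11] fails.

Perversi and Regazzini [15] characterized convergence to equilibrium *without* rescaling, essentially by normal attraction of the datum. Our results show that this condition is far from necessary once the normalization is free.

The model for $(K_\alpha)$ is Bramson's logarithmic criterion for convergence to travelling waves of the Fisher–KPP equation [9]; see also Lau [13]. Those proofs use the Brownian or parabolic structure, which (1.1) lacks. For the extreme particle of a branching random walk, Bachmann [4] proved convergence around the median for log-concave displacements. Aïdékon [1] and Madaule [14] proved convergence with explicit centering under moment conditions, and [11] relies on [14]. We use none of these results. Proposition 4.1 is in the spirit of the strong ratio limit theorems for random walks [16].

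Some questions remain open at $\alpha=\gamma^*$. There our normalization is implicit, so we do not recover the powers of $t$ in [8, 11]. We give no criterion for the convergence of $\arg\kappa(t)$ for asymmetric data of both signs; under the hypotheses of [8] or [11] it does converge. At this exponent we prove only necessity for arithmetic $A$, and for $\gamma^*=1$ when both $(D_1)$ and $(D_2)$ fail.

## 3. Random trees and probabilistic representation of the solutions

We use the representation of [5], in the continuous-time form of [8, 11]. Start with one particle of weight one. After a unit exponential time, a particle of weight $\beta$ is replaced by $N$ particles whose weights are $\beta$ times an independent copy of $A$. Particles of weight zero are discarded.

Let $\mathcal L_t$ be the set of particles alive at time $t$, with weights $\beta_v$. Then
$$
V_t=\sum_{v\in\mathcal L_t}\beta_vX_v,
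$$
where the $X_v$ are independent copies of $X_0$, independent of the tree. The law of $V_t$ is continuous in $t$ in total variation. The variables $\#\mathcal L_t$ have moments of all orders, bounded locally in $t$. The process survives with probability $p_\infty>0$, and $\#\mathcal L_t\to\infty$ on survival.

For functions on $(0,\infty)$ define the semigroups
$$
Q_tf(\xi)=\mathbb E\prod_{v\in\mathcal L_t}f(\beta_v\xi),\qquad T_tu=1-Q_t(1-u),\qquad P_th(\xi)=\mathbb E\sum_{v\in\mathcal L_t}h(\beta_v\xi),
$$
where $|f|\le1$ and $0\le u\le1$. Then $\phi(t,\cdot)=Q_t\phi_0$, $\Psi_t=P_t(1-\phi_0)$ and $\nu_t=\mathbb E\sum_v\delta_{\beta_vX_v}$. Moreover, $\mathbb E\sum_v\beta_v^s=e^{t\mathcal S(s)}$.

For $|f|,|h|\le1$ we have the Lipschitz property used in [7]:
$$
|Q_tf-Q_th|(\xi)\le\mathbb E\min\Big(2,\sum_v|f-h|(\beta_v\xi)\Big)\le P_t|f-h|(\xi). \tag{3.1}
$$
For $\alpha<\gamma^*$, Theorem 2.2 of [5], applied to the coefficients $A_i^\alpha$ and the datum $1$, gives
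$$
e^{-t\mathcal S(\alpha)}\sum_{v\in\mathcal L_t}\beta_v^\alpha\longrightarrow Z_\alpha\quad\text{in distribution}. \tag{3.2}
$$

Write $G(u_1,\dots,u_n)=1-\prod_i(1-u_i)$.

**Lemma 3.1.** *(i) Let $0\le x\le y$ and $u,u'\in[0,1]^n$, and put $W_i=xu_i-yu_i'$. Then*
$$
xG(u)-yG(u')\le W_1\prod_{i\ge2}(1-u_i')+\sum_{i\ge2}W_i^+\le\sum_iW_i^+. \tag{3.3}
$$

*(ii) Let $u,u_0,u_1,\dots$ be $[0,1]$-valued functions with $u\le\sum_kC_ku_k$, where all $C_k\ge1$. Then $T_tu\le\sum_kC_kT_tu_k$.*

*(iii) Let $0<2\theta<\gamma^*$. If $|f|\le1$ and $|1-f(\xi)|\le K\xi^\theta$, then*
$$
|Q_sf-1+P_s(1-f)|(\xi)\le CK^2\xi^{2\theta}\qquad(0\le s\le1),
$$
*where $C$ depends only on $A$ and $\theta$.*

We also need the growth rate of the number of large weights. Put
$$
K_n(z)=\#\{v\in\mathcal L_n:\beta_v\ge e^{zn}\},\qquad J(z)=\inf_{s\ge0}(\mathcal S(s)-sz).
$$

**Proposition 3.2** (Biggins [6, Theorem 2]). *If $z<c_*$, then $J(z)>0$ and $n^{-1}\log K_n(z)\to J(z)$ almost surely on survival. In particular,*
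$$
P\{K_n(z)\ge e^{jn}\}\to p_\infty\qquad\text{for }0<j<J(z). \tag{3.4}
$$

The function $J$ is nonincreasing. For $\theta<\gamma^*$ we have $J(\mathcal S'(\theta))=\theta(\mu(\theta)-\mathcal S'(\theta))>0$, and hence $\mathcal S'(\theta)\le c_*$. Taking $z$ slightly smaller than $\mathcal S'(\theta)$ shows that, whenever $\theta<\gamma^*$ and $c'<\mu(\theta)$, there are $z$ and $j$ with
$$
z<c_*,\qquad 0<j<J(z),\qquad j>\theta(c'-z). \tag{3.5}
$$

## 4. Some limit theorems for sums indexed by the trees

The first result says that a monotone solution becomes stationary in the frame of rate $\mu(\alpha)$, however the frame is corrected by subexponential factors.

**Proposition 4.1.** *Let $A$ be nonarithmetic, $\alpha\in I$ and $c=\mu(\alpha)$. Let $u:(0,\infty)\to[0,1]$ be nondecreasing, with $u(\xi)\le C_\theta\xi^\theta$ for every $\theta\in(0,\alpha)$. If $\limsup_{t\to\infty} t^{-1}\log\xi_t\le-c$, then*
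$$
T_{t+s}u(e^{-cs}\xi_t)-T_tu(\xi_t)\longrightarrow0\qquad\text{for every }s>0.
$$

The second result shows that tightness implies uniform moment bounds.

**Proposition 4.2.** *Let $A$ be arbitrary. Suppose that $b$ has rate $c$ and that $V_t/b(t)$ is tight. Then $c=\mu(\alpha)$ for some $\alpha\in I$, and for every $\theta\in(0,\alpha)$,*
$$
\sup_{t\ge0}\mathbb E|V_t/b(t)|^\theta<\infty,\qquad |1-\phi(t,\xi/b(t))|\le C_\theta\xi^\theta. \tag{4.1}
$$

The third result provides the normalization. For $0<p\le2$ put $u_p(\xi)=1-\mathbb Ee^{-|\xi X_0|^p}$, so that
$$
T_tu_p(\xi)=1-\mathbb E\exp\Big(-\xi^p\sum_{v\in\mathcal L_t}|\beta_vX_v|^p\Big).
$$
Note that $1-u_p$ is the characteristic function of a symmetric law.

**Proposition 4.3.** *Let $A$ be nonarithmetic, $\alpha\in I$ and $p\in[\alpha,2]$. Assume that $\mathbb E|X_0|^\theta<\infty$ for all $\theta\in(0,\alpha)$. If $\alpha<\gamma^*$, assume also that $\log u_p(\xi)/\log\xi\to\alpha$ as $\xi\downarrow0$.*

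*(i) There is a function $a$ of rate $\mu(\alpha)$ such that $T_tu_p(\xi/a(t))\to U(\xi):=1-w_{\alpha,1}(\xi)$ for all $\xi>0$.*

*(ii) If $\mu(p)\ne\mu(\alpha)$, the value $\mu(p)=\infty$ being allowed, then $\liminf_{t\to\infty} T_tu_2(1/a(t))>0$.*

To pass from these monotone solutions to $\phi$, we shall approximate $\phi_0$ by exponentials of complex linear combinations of monotone functions. Part (ii) will exclude the limit $\delta_0$.

## 5. Proofs

### 5.1. Proofs of Section 3

**Proof of Lemma 3.1.** (i) Let $g=G(u_2,\dots,u_n)$ and $g'=G(u_2',\dots,u_n')$. Since $G(u)=g+(1-g)u_1$,
$$
xG(u)-yG(u')=(1-g')W_1+(1-u_1)(xg-yg')-(y-x)u_1g'.
$$
The right side is at most $(1-g')W_1+(xg-yg')^+$. Now (3.3) follows by induction on $n$.

(ii) The value $G(u)$ is the probability that at least one of $n$ independent events, of probabilities $u_i$, occurs. So $G$ is monotone, and the union bound gives $G(1\wedge\sum_ku^{(k)})\le\sum_kG(1\wedge u^{(k)})$ for nonnegative vectors $u^{(k)}$. By (3.3) with $x=1$ and $y=C\ge1$, we also have $G(1\wedge Cu)\le CG(u)$. Combine these bounds and take expectations.

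(iii) If $|1-z_v|\le1$ for all $v$, then $|\prod_v(1-z_v)-1+\sum_vz_v|\le(\sum_v|z_v|)^2$. For $2\theta<\delta<\gamma^*$,
$$
\Big(\sum_{v\in\mathcal L_s}\beta_v^\theta\Big)^2\le(\#\mathcal L_s)^2\Big(\sum_{v\in\mathcal L_s}\beta_v^\delta\Big)^{2\theta/\delta}.
$$
By Hölder's inequality, the expectation of the right side is bounded for $s\le1$. ∎

### 5.2. Proofs of Section 4

**Proof of Proposition 4.1.** Put $\hat u(t,\xi)=T_tu(e^{-ct}\xi)$, and $\hat\beta_v=e^{-cs}\beta_v$ for $v\in\mathcal L_s$. The function $\hat u$ is nondecreasing in $\xi$, and
$$
\hat u(t+s,\xi)=\mathbb E\,G\big((\hat u(t,\hat\beta_v\xi))_{v\in\mathcal L_s}\big). \tag{5.1}
$$
Fix $\tau_0,\tau_1>0$ and $\lambda>1$. We shall find $\delta,\theta>0$ such that, for large $t$ and all $\xi$,
$$
\hat u(t+\tau_0,\xi)\le\lambda^2\,\hat u(t+\tau_1,\xi)+Ce^{-\delta t}\xi^\theta. \tag{5.2}
$$
This suffices. Apply (5.2) at time $t-1$ and at the point $e^{ct}\xi_t\le e^{o(t)}$, with $(\tau_0,\tau_1)=(1,1+s)$ and $(1+s,1)$. Then let $\lambda\downarrow1$.

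*Step 1: constants.* Let $\Sigma$ be the additive semigroup generated by $0$ and the support of $\mathbb E\sum_{i:A_i>0}\delta_{\log A_i}$. For every $s>0$ it is contained in the support of $\mathbb E\sum_{v\in\mathcal L_s}\delta_{\log\beta_v}$. The group $\Sigma-\Sigma$ is dense in $\mathbb R$, because $A$ is nonarithmetic. So there are $z_0,z_1\in\Sigma$ with
$$0<(z_1-c\tau_1)-(z_0-c\tau_0)<\tfrac1{10}\log\lambda.$$
Choose $\log r$ strictly between $z_0-c\tau_0$ and $z_1-c\tau_1$, and put
$$
I_0=(r\lambda^{-1/10},r),\qquad I_1=(r,r\lambda^{1/10}).
$$
For $j=0,1$, the event $B_j$ that $\hat\beta_v\in I_j$ for some $v\in\mathcal L_{\tau_j}$ has positive probability. On $B_j$ let $v_j$ be the first such particle in lexicographic order. Set
$$
q=\tfrac12\min_jP(B_j),\qquad\sigma=r^\alpha\lambda^{-1/4},\qquad\rho=1-q\sigma/4,\qquad\tau=\max_j\tau_j.
$$
Fix $\eta>0$ so small that
$$
\sqrt\lambda\,(e^\eta-1)\le1-e^{-\lambda\eta}. \tag{5.3}
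$$
None of these constants depends on the exponent $\theta$ chosen next.

For $\theta<\alpha$ put $\varepsilon_\theta=\mathcal S(\theta)-c\theta$, which tends to $0$ as $\theta\uparrow\alpha$. By (3.1), a function $M(t,\xi)=C_\theta e^{\varepsilon_\theta t}\xi^\theta$ dominates $\hat u(t+\tau_0,\xi)$. It satisfies
$$
M(t+s,\xi)=\mathbb E\sum_{v\in\mathcal L_s}M(t,\hat\beta_v\xi). \tag{5.4}
$$
Since $\alpha\le2$, for all $\theta$ close enough to $\alpha$ we have
$$
\sigma\le R_j:=\frac{M(t-\tau_j,\hat\beta_{v_j}\xi)}{M(t,\xi)}=e^{-\varepsilon_\theta\tau_j}\hat\beta_{v_j}^\theta\le\sigma\sqrt\lambda\qquad\text{on }B_j. \tag{5.5}
$$
By (5.4) and (5.5), $2q\sigma\le1$. Hence $0<\rho<1$.

*Step 2: an induction.* Define
$$
W_{x,y}(t,\xi)=x\,\hat u(t+\tau_0,\xi)-y\,\hat u(t+\tau_1,\xi),\qquad F_k(x,y)=e^{-\eta(y-\lambda x-1)}+\rho^ke^x.
$$
Fix $L>0$. We claim that, for every integer $k\ge0$,
$$
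W_{x,y}(t,\xi)\le L\,F_k(x,y)\,M(t,\xi)\qquad(x\le L,\ y\ge0,\ t\ge k\tau,\ \xi>0). \tag{5.6}
$$
If $x\le0$, then $W_{x,y}\le0$. If $x>0$ and either $k=0$ or $y\le\lambda x+1$, then $F_k\ge1$ and $W_{x,y}\le LM$. It remains to treat $k\ge1$, $x>0$ and $y>\lambda x+1$, assuming (5.6) for $k-1$.

Fix $(t,\xi)$ and put
$$
\pi_j=\mathbf 1_{B_j}\prod_{v\in\mathcal L_{\tau_j}\setminus\{v_j\}}\big(1-\hat u(t-\tau_j+\tau_1,\hat\beta_v\xi)\big),
$$
$$
q_j=\mathbb E\pi_j,\qquad m_j=\mathbb E[\pi_jR_j],\qquad\bar m_j=\mathbb E[R_j;B_j].
$$
Thus $m_j\le\bar m_j\le1$.

Apply (5.1) with $s=\tau_j$ to both terms of $W_{x,y}$. On $B_j$ use the first inequality in (3.3), with $v_j$ as first coordinate. Off $B_j$ use the second. Bound the terms of all particles other than $v_j$ by the induction hypothesis, and sum them using (5.4). This gives
$$
W_{x,y}(t,\xi)\le\mathbb E\big[\pi_jW_{x,y}(t-\tau_j,\hat\beta_{v_j}\xi)\big]+(1-\bar m_j)LF_{k-1}(x,y)M(t,\xi). \tag{5.7}
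$$

Let $d_0,d_1\in[0,1]$ satisfy $d_0q_0=d_1q_1$. Since $\hat\beta_{v_0}<r<\hat\beta_{v_1}$, monotonicity gives
$$
\begin{aligned}
W_{x,y}(t-\tau_0,\hat\beta_{v_0}\xi)&\le W_{x-d_0,y}(t-\tau_0,\hat\beta_{v_0}\xi)+d_0\,\hat u(t,r\xi),\\
W_{x,y}(t-\tau_1,\hat\beta_{v_1}\xi)&\le W_{x,y-d_1}(t-\tau_1,\hat\beta_{v_1}\xi)-d_1\,\hat u(t,r\xi).
\end{aligned}
$$
Insert these in (5.7) and add the cases $j=0,1$. The terms containing $\hat u(t,r\xi)$ cancel. Since $y-d_1\ge0$, the induction hypothesis yields
$$
\frac{2W_{x,y}(t,\xi)}{LM(t,\xi)}\le(2-\bar m_0-\bar m_1)F_{k-1}(x,y)+m_0F_{k-1}(x-d_0,y)+m_1F_{k-1}(x,y-d_1).
$$
The right side is at most $2F_k(x,y)$ provided that
$$
m_0e^{-\lambda\eta d_0}+m_1e^{\eta d_1}\le\bar m_0+\bar m_1,\qquad m_0e^{-d_0}+m_1\le\bar m_0+\bar m_1-\tfrac12q\sigma. \tag{5.8}
$$

If $q_j<q$ for some $j$, take $d_0=d_1=0$. Then $\bar m_j-m_j\ge\sigma(P(B_j)-q_j)\ge q\sigma$, and (5.8) holds.

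Otherwise take $d_j=q/q_j$. By (5.5), $m_0d_0\ge q\sigma$ and $m_1d_1\le q\sigma\sqrt\lambda$. Convexity and (5.3) give
$$
m_1(e^{\eta d_1}-1)\le q\sigma\sqrt\lambda\,(e^\eta-1)\le q\sigma(1-e^{-\lambda\eta})\le m_0(1-e^{-\lambda\eta d_0}).
$$
Also $m_0(1-e^{-d_0})\ge m_0d_0/2\ge q\sigma/2$. So (5.8) holds again, and (5.6) is proved.

*Step 3: conclusion.* In (5.6) take $k=\lfloor t/\tau\rfloor$, $x=L=\frac k2\log(1/\rho)$ and $y=\lambda^2x$. Dividing by $L$ gives
$$
\hat u(t+\tau_0,\xi)-\lambda^2\hat u(t+\tau_1,\xi)\le\big(e^\eta\rho^{\eta(\lambda^2-\lambda)k/2}+\rho^{k/2}\big)M(t,\xi).
$$
The bracket is at most $Ce^{-2\delta t}$, with $\delta>0$ independent of $\theta$. Choosing $\theta$ so that also $\varepsilon_\theta<\delta$ proves (5.2). ∎

**Proof of Proposition 4.2.** Let $D_t$ be the difference of two independent copies of $V_t$. Choose $L$ with $P\{|V_t|>Lb(t)\}\le p_\infty/16$ for all $t$.

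The variable $V_{t+n}$ has the law of $\sum_{v\in\mathcal L_n}\beta_vV_t^{(v)}$, where the $V_t^{(v)}$ are independent copies of $V_t$. Symmetrize conditionally on the weights and apply Lévy's inequality. This gives
$$
P\Big\{\max_{v\in\mathcal L_n}\beta_v|D_t^{(v)}|>2Lb(t+n)\Big\}\le p_\infty/4.
$$
Let $z<c_*$ and $0<j<J(z)$, and put $q=P\{|D_t|>2Le^{-zn}b(t+n)\}$. By (3.4), for $n\ge n_0$ the left side is at least $\frac12p_\infty(1-\exp(-qe^{jn}))$, where $n_0$ does not depend on $t$. Hence $q\le e^{-jn}$. By (2.2), for every $c'>c$,
$$
P\{|D_t|>Ce^{(c'-z)n}b(t)\}\le e^{-jn}\qquad(t\ge0,\ n\ge n_0). \tag{5.9}
$$

Suppose $c<c_*$, and take $c<c'<z<c_*$. Then (5.9) gives $D_0=0$, so $X_0$ is a nonzero constant. Thus $|V_n|\ge|X_0|e^{zn}$ with probability bounded away from zero, which contradicts tightness. Hence $c\ge c_*$.

Let $\theta<\gamma^*$ satisfy $\mu(\theta)>c$. Choose $c'\in(c,\mu(\theta))$, and $z,j$ as in (3.5). Summing (5.9) over $n$ with weights $e^{\theta(c'-z)n}$ shows that $\mathbb E|D_t/b(t)|^\theta$ is bounded. The medians of $V_t/b(t)$ are bounded, so $\mathbb E|V_t/b(t)|^\theta$ is bounded too.

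If $\theta=1$ is allowed, then $\mathbb EV_t=e^{\mu(1)t}\mathbb EX_0$ forces $\mathbb EX_0=0$. If $\theta=2$ were allowed, then $\mathbb EV_t^2=e^{2\mu(2)t}\mathbb EX_0^2$ would force $X_0=0$. Therefore $c=\mu(\alpha)$ for some $\alpha\in I$, and $V_t$ is centered if $\alpha>1$. The second bound in (4.1) now follows from the first. ∎

**Proof of Proposition 4.3.** Put $c=\mu(\alpha)$. Note that $u_p(\xi)\le\xi^\theta\mathbb E|X_0|^\theta$ for $\theta<\alpha$.

(i) Let $c'<c$ and $n=\lfloor t\rfloor$. The event of no collision gives $T_{t-n}u_p\ge e^{-1}u_p$. Consequently
$$
T_tu_p(e^{-c't})\ge P\{K_n(z)\ge e^{jn}\}\Big(1-\exp\big(-e^{jn-1}u_p(e^{zn-c't})\big)\Big).
$$
If $\alpha=\gamma^*$, take $z\in(c',c_*)$ and any $j\in(0,J(z))$. If $\alpha<\gamma^*$, take $z,j$ from (3.5) with $\theta=\alpha$. In both cases $e^{jn}u_p(e^{zn-c't})\to\infty$. Hence
$$\liminf_{t\to\infty} T_tu_p(e^{-c't})\ge p_\infty.$$

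By (2.5), $P\{Z_\alpha=0\}$ is a fixed point of the offspring generating function, so $U(1)<P\{Z_\alpha>0\}\le p_\infty$. The function $T_tu_p(\xi)$ is jointly continuous, strictly increasing in $\xi$, and vanishes as $\xi\downarrow0$. For large $t$ we can therefore define a continuous function $a$ by
$$T_tu_p(1/a(t))=U(1),$$
and we extend it as a constant for small $t$. The bound above gives $\liminf t^{-1}\log a(t)\ge c$.

We have $T_tu_p(\xi)\le T_tu_p(r\xi)\le r^pT_tu_p(\xi)$ for $r\ge1$. So the functions $T_tu_p(\cdot/a(t))$ are relatively compact for locally uniform convergence on $(0,\infty)$. Let $\tilde U$ be a limit point as $t\to\infty$. Proposition 4.1 and bounded convergence give
$$T_s\tilde U(e^{-cs}\xi)=\tilde U(\xi)\qquad(s,\xi>0).$$

Letting $\xi\downarrow0$, we obtain $1-\tilde U(0+)=\mathbb E(1-\tilde U(0+))^{\#\mathcal L_s}$. If $\tilde U(0+)>0$, letting $s\to\infty$ gives $\tilde U(0+)=p_\infty>\tilde U(1)$, which is impossible. So $\tilde U(0+)=0$, and by Lévy's continuity theorem $1-\tilde U$ is a symmetric profile of rate $c$.

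Proposition 2.2(i) and $\tilde U(1)=U(1)$ now give $\tilde U=U$. This proves the convergence. By Proposition 4.1, also $T_{t+s}u_p(e^{-cs}\xi/a(t))\to U(\xi)$. Since $U$ is strictly increasing, $a(t+s)/a(t)\to e^{cs}$.

(ii) Choose $r$ with $\log r$ strictly between $c$ and $\mu(p)$. We claim that, for some $C\ge1$ and all $\xi$,
$$
\begin{aligned}
u_p(r\xi)&\le T_1u_p(\xi)+Cu_2(\xi)&&\text{if }\mu(p)>c,\\
T_1u_p(\xi)&\le u_p(r\xi)+Cu_2(\xi)&&\text{if }\mu(p)<c.
\end{aligned} \tag{5.10}
$$
Since $u_p(\beta\xi)\le\max(1,\beta^p)u_p(\xi)$, in each case the left side is at most a constant times $u_p(\xi)$. Suppose (5.10) fails at $\xi_n$ with $C=n$, for every $n$. Then $u_2(\xi_n)/u_p(\xi_n)\to0$, and in particular $\xi_n\to0$.

For all $\beta,\varepsilon>0$ and $y\ge0$,
$$
\big|1-e^{-(\beta y)^p}-\beta^p(1-e^{-y^p})\big|\le\varepsilon(1-e^{-y^p})+C_{\beta,\varepsilon}(1-e^{-y^2}).
$$
Hence $u_p(\beta\xi_n)/u_p(\xi_n)\to\beta^p$ for every $\beta>0$. Dominated convergence, or Fatou's lemma if $\mu(p)=\infty$, gives $T_1u_p(\xi_n)/u_p(\xi_n)\to e^{p\mu(p)}$. On the other hand, $u_p(r\xi_n)/u_p(\xi_n)\to r^p$. By the choice of $r$, (5.10) holds at $\xi_n$ for large $n$, a contradiction.

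Apply $T_t$ to (5.10), using Lemma 3.1(ii), and evaluate at $1/a(t)$. By (i), in both cases
$$0<|U(r)-U(e^c)|\le C\liminf_{t\to\infty} T_tu_2(1/a(t)).\qquad∎$$

### 5.3. Proofs of Section 2

Under (2.3) we shall use the majorant
$$
g(\xi)=\mathbb E\min(|\xi X_0|^{p'},|\xi X_0|^p),
$$
with exponents $p'<\alpha\le p$ chosen as follows.

- If $\alpha<1$, take $p'=\alpha/2$ and $p\in(\alpha,1)$.
- If $1<\alpha<2$, take $p'=1$ and $p\in(\alpha,2)$. If $\alpha=2$, take $p'=1$ and $p=2$.
- If $\alpha=1$ and we use $(D_1)$, take $p'=1/2$ and $p\in(1,2)$ no larger than the exponent in $(D_1)$.
- If $\alpha=1$ and we use $(D_2)$, take $p'=1/2$ and $p=1$.

Whenever $p>\alpha$, we also arrange that $\mu(p)\ne\mu(\alpha)$. The bounds $|1-e^{iy}|\le2\min(1,|y|)$, $|1-e^{iy}+iy|\le2\min(|y|,y^2)$ and $1-\cos y\le2\min(1,y^2)$ give the first of the inequalities
$$
\omega\le Cg,\qquad\min(r^{p'},r^p)\,g(\xi)\le g(r\xi)\le\max(r^{p'},r^p)\,g(\xi), \tag{5.11}
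$$
and the others are immediate. Moreover, $g(\xi)\le\xi^\theta\mathbb E|X_0|^\theta$ for $p'\le\theta<\alpha$.

**Proof of Lemma 2.1.** Averaging $1-\operatorname{Re}\phi_0$ over $(0,\xi)$ gives
$$
\mathbb E\min(1,\xi^2X_0^2)\le7\omega(\xi). \tag{5.12}
$$
This and the usual Taylor bounds show that (2.3) is equivalent to $\liminf_{\xi\downarrow0}\log\omega(\xi)/\log\xi\ge\alpha$. That settles the case $\alpha=\gamma^*$.

By (5.12), $\omega(\xi)\ge\xi^2/C$ near zero, which settles $\alpha=2$. Also by (5.12), $\xi\,|\mathbb E[X_0;|X_0|\le1/\xi]|\le8\omega(\xi)$. So $(D_2)$ implies $\omega(\xi)\ge\xi/C$ near zero. This proves the first assertion.

For the second, (2.3) and (2.4) imply $(K_\alpha)$ by (5.12). Suppose that (2.3) holds and (2.4) fails. Then, for some $\varepsilon>0$, $P\{|X_0|>x\}\le x^{-\alpha-\varepsilon}$ along a sequence $x\to\infty$. Put $\xi=x^{-1-h}$ with $0<h<\varepsilon/\alpha$. Splitting at $|X_0|=x$ and using Hölder's inequality gives, for $p'<\theta<\alpha$,
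$$
g(\xi)\le C\xi^{\theta+(p-\theta)h/(1+h)}+C\xi^{p'+(1-p'/\theta)(\alpha+\varepsilon)/(1+h)}.
$$
Since $p>\alpha$, both exponents exceed $\alpha$ when $\theta$ is close to $\alpha$. By (5.11), $(K_\alpha)$ fails. ∎

**Proof of Theorem 2.4(i).** Let $V$ be the limit and $w$ its characteristic function. For large $t$, the equation $\mathbb Ee^{-|V_t|/\tilde b(t)}=\mathbb Ee^{-|V|}$ defines a continuous function $\tilde b\sim b$. So we may assume that $b$ is continuous.

For each $s$, $V_{t+s}/b(t)$ converges to the law with characteristic function $Q_sw$. This law is not $\delta_0$, because there is no collision before time $s$ with positive probability. By convergence of types, $b(t+s)/b(t)$ has a limit in $(0,\infty)$. The limit is measurable and multiplicative in $s$, so it equals $e^{cs}$ for some $c$. Finally, $Q_sw(\xi)=w(e^{cs}\xi)$. ∎

**Proof of Theorem 2.4(ii).** By Proposition 4.2, $c=\mu(\alpha)$ with $\alpha\in I$, and $\omega(y)\le C_\theta y^\theta$ for all $\theta<\alpha$. If $\alpha=\gamma^*$, this is $(K_\alpha)$.

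Let $\alpha<\gamma^*$, put $d=c-\mathcal S'(\alpha)>0$, and suppose that $(K_\alpha)$ fails. Then, for some $\varepsilon>0$, $\omega(y_k)\le y_k^{\alpha+\varepsilon}$ along a sequence $y_k\downarrow0$. Choose $h\in(0,1)$ with
$$\varepsilon':=d\,[(\alpha+\varepsilon)(1-h)-\alpha(1+h)]>0,$$
and define $t=t_k$ by $y_k=e^{-(1-h)dt}$.

Let $\zeta>0$ be small and $\alpha-\zeta<\theta<\alpha$. On $[e^{-(1+h)dt},y_k]$ use the monotonicity of $\omega$, and elsewhere use $\omega(y)\le Cy^\theta$. For all $y>0$ this gives
$$
\omega(y)\le e^{-\varepsilon't}y^\alpha+Ce^{(\alpha+\zeta-\theta)(1-h)dt}y^{\alpha+\zeta}+Ce^{(\alpha-\zeta-\theta)(1+h)dt}y^{\alpha-\zeta}.
$$
We have $b(t)=e^{ct+o(t)}$ and $\mathcal S(\alpha\pm\zeta)-c(\alpha\pm\zeta)=\mp\zeta d+O(\zeta^2)$. Hence, for fixed $\xi$,
$$
P_t\omega(\xi/b(t))\le e^{-\varepsilon't+o(t)}+\exp\Big(t\big[-\zeta hd+O(\zeta^2)+2(\alpha-\theta)d+o(1)\big]\Big).
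$$
Take $\zeta$ small and then $\theta$ close to $\alpha$, so that the right side tends to zero. By (3.1), $V_{t_k}/b(t_k)\to0$ in probability, contrary to the hypothesis. ∎

**Proof of Theorem 2.4(iii).** Put $c=\mu(\alpha)$, and let $p',p,g$ be as above. The hypotheses of Proposition 4.3 hold. Indeed, (2.3) holds by Lemma 2.1. If $p=\alpha$, then $u_p(\xi)\ge\xi^\alpha/C$ near zero. If $p>\alpha$ and $\alpha<\gamma^*$, then (2.4) holds, and $u_p(\xi)\ge\frac12P\{|X_0|>1/\xi\}$. Let $a$ be the function given by that proposition.

*Step 1: tightness.* A dyadic decomposition of $|\xi X_0|$ gives
$$g(\xi)\le8\sum_{k\ge0}2^{kp'}u_p(2^{-k}\xi).$$
Fix $\theta\in(p',\alpha)$. Proposition 4.2, applied to the datum with characteristic function $1-u_p$, gives $T_tu_p(\xi/a(t))\le C\xi^\theta$. By Lemma 3.1(ii),
$$T_t(1-e^{-g})(\xi/a(t))\le C\xi^\theta.$$
Put $Y_t=\sum_{v\in\mathcal L_t}g(\beta_v/a(t))$. By (5.11), $1-\mathbb Ee^{-\xi^pY_t}\le C\xi^\theta$ for $\xi\le1$, so $(Y_t)$ is tight. By (3.1) and (5.11),
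$$|1-\phi(t,\xi/a(t))|\le\mathbb E\min(2,C\xi^{p'}Y_t)\qquad(\xi\le1).$$
Hence $V_t/a(t)$ is tight.

*Step 2: approximation of the datum.* For every $\varepsilon>0$ we construct a locally Lipschitz function $f:(0,\infty)\to\mathbb C$ with
$$
f(0+)=0,\qquad\operatorname{Re}f\ge0,\qquad|\xi f'(\xi)|\le C_\varepsilon g(\xi)\ \text{ a.e.},\qquad|\phi_0-e^{-f}|\le2\varepsilon g. \tag{5.13}
$$
The Cauchy–Schwarz inequality gives
$$|\phi_0(\xi+\eta)-\phi_0(\xi)|\le\omega(\eta)+2\sqrt{\omega(\xi)\omega(\eta)}.$$
By (5.11), there is $h>0$ such that $|\phi_0(r\xi)-\phi_0(\xi)|\le\varepsilon g(\xi)$ for all $\xi$ and all $r\in[1,1+h]$.

Let $k$ be a smooth probability density supported in $[1,1+h]$, and put $\phi_1(\xi)=\int\phi_0(r\xi)k(r)\,dr$. Then $\phi_1$ is smooth, $|\phi_1|\le1$, $|\phi_1-\phi_0|\le\varepsilon g$, and
$$
|\xi\phi_1'(\xi)|=\Big|\int(1-\phi_0(r\xi))\,(rk(r))'\,dr\Big|\le C_\varepsilon g(\xi).
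$$

Next we remove the zeros of $\phi_1$. Choose $\xi_0$ with $|1-\phi_1|\le1/2$ on $(0,2\xi_0]$, and $\xi_1>2\xi_0$ with $\varepsilon g(\xi_1)\ge2$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(0,\xi_0]$ and to $\min(1/8,\varepsilon g(\xi_0)/2)$ on $[2\xi_0,\infty)$.

The range of a smooth curve has zero area. Hence there is a point $\zeta$ in the unit disc such that $\phi_2=(1-\chi)\phi_1+\chi\zeta$ has no zero in $(0,\xi_1]$. Redefine $\phi_2$ to be the constant $\phi_2(\xi_1)$ beyond $\xi_1$. The continuous branch $f=-\log\phi_2$ with $f(0+)=0$ satisfies (5.13).

*Step 3: limit points are profiles.* Integrating the positive and negative parts of $\operatorname{Re}f'$ and $\operatorname{Im}f'$, write $f=f_1-f_2+i(f_3-f_4)$. Each $f_j$ is nonnegative and nondecreasing, and $f_j\le C_\varepsilon g/p'$ by (5.11).

Fix $\xi,s>0$ and consider the random vectors in $\mathbb R_+^4$
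$$
\Big(\sum_{v\in\mathcal L_t}f_j(\beta_v\xi/a(t))\Big)_{j\le4},\qquad\Big(\sum_{v\in\mathcal L_{t+s}}f_j(e^{-cs}\beta_v\xi/a(t))\Big)_{j\le4}.
$$
Both families are tight by Step 1. Apply Proposition 4.1 to $u=1-\exp(-\sum_j\lambda_jf_j)$, with $\lambda_j\ge0$. It shows that the difference of their Laplace transforms tends to zero. So the two families have the same limits along every sequence $t\to\infty$.

Testing against the bounded continuous function $\exp(-(y_1-y_2)^+-i(y_3-y_4))$ gives
$$Q_{t+s}e^{-f}(e^{-cs}\xi/a(t))-Q_te^{-f}(\xi/a(t))\to0.$$
By (3.1) and (5.13), replacing $e^{-f}$ with $\phi_0$ changes each term by at most $\sup_t\mathbb E\min(2,C_{\xi,s}\,\varepsilon Y_t)$. This tends to zero with $\varepsilon$. Therefore
$$
\phi(t+s,e^{-cs}\xi/a(t))-\phi(t,\xi/a(t))\to0. \tag{$*$}
$$
Every limit point $w$ of $\phi(t,\cdot/a(t))$ thus satisfies $Q_sw(e^{-cs}\xi)=w(\xi)$. By Proposition 2.2(i), $w=w_{\alpha,\kappa}$ for some $\kappa\in\mathcal C_\alpha$.

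*Step 4: $\kappa\ne0$.* Suppose that $V_{t_n}/a(t_n)\to0$ in probability for some $t_n\to\infty$. Passing to a subsequence, we may assume that the conditional laws given the tree converge to $\delta_0$ almost surely. Write $b_v=\beta_v/a(t_n)$ for $v\in\mathcal L_{t_n}$. We claim that almost surely
$$
\sum_vu_2(b_v)\to0,\qquad\text{and, under }(D_2),\qquad\sum_vu_1(b_v)\to0.
$$

If $X_0$ is constant, then $\sum_vb_v\to0$ and the claim is clear. Otherwise $|\phi_0|<1$ on some interval $(0,\varepsilon)$. Since $\prod_v|\phi_0(b_v\xi)|\to1$ locally uniformly, it follows that $\max_vb_v\to0$. The convergence criterion for null arrays [12, Chapter 15] then shows that, with the $b_v$ held fixed,
$$
\sum_vP\{|b_vX_0|>1\},\qquad\sum_v\mathbb E[b_vX_0;|b_vX_0|\le1],\qquad\sum_v\operatorname{Var}\big(b_vX_0\mathbf 1_{\{|b_vX_0|\le1\}}\big)
$$
all tend to zero.

For large $x$ we have $\mathbb E[X_0^2;|X_0|\le x]\le C\operatorname{Var}(X_0\mathbf 1_{\{|X_0|\le x\}})$. This is clear if $\mathbb EX_0^2<\infty$; otherwise the squared truncated mean is negligible against the left side. So the first and third sums give the claim for $u_2$. Under $(D_2)$, the first and second give it for $u_1$.

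Consequently $T_{t_n}u_2(1/a(t_n))\to0$, and under $(D_2)$ also $T_{t_n}u_1(1/a(t_n))\to0$. This contradicts Proposition 4.3(ii) if $p>\alpha$, and Proposition 4.3(i) if $p=\alpha$.

*Step 5: conclusion.* Let $\mathcal K$ be the set of $\kappa$ for which $w_{\alpha,\kappa}$ is a limit point. It is closed, it is bounded by tightness, and it does not contain $0$. Choose $\kappa(t)\in\mathcal K$ minimizing the Lévy distance to the law of $V_t/a(t)$. Then (2.6) holds. The map $\kappa\mapsto w_{\alpha,\kappa}$ is a homeomorphism of $\mathcal K$ onto its image, so $(*)$ shows that $\kappa$ is slow. ∎

**Proof of Theorem 2.3.** Parts (i) and (ii) of Theorem 2.4 show that (a) implies (b), and they give the rate of $b$.

Conversely, assume (b). Since $(D_1)$ or $(D_2)$ holds, Theorem 2.4(iii) applies. All limit points are symmetric, or all are nonnegative. So $\arg\kappa$ is constant on $\mathcal K$, with the stated value. Thus $V_t/b(t)$ converges for $b=a|\kappa|^{1/\alpha}$. The uniform integrability given by (4.1) yields convergence in the Wasserstein distances. ∎

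**Proof of Theorem 2.5.** Put $c=\mu(\alpha)$. Fix $\delta$ with $\alpha<\delta<\min(2\alpha,\gamma^*)$, and put $\theta=\delta/2<\alpha$. Define
$$\|f\|_t=\sup_{\xi>0}\frac{|f(\xi/b(t))|}{\xi^\delta}.$$
Since $\mu(\delta)<c$, (2.2) gives, for some $\varepsilon>0$,
$$
\big\|P_s|f|\big\|_{t+s}\le Ce^{-\varepsilon s}\|f\|_t\qquad(s,t\ge0). \tag{$**$}
$$

*(a) implies (b).* Put $\psi_t=1-\phi(t,\cdot)$. By (a), $V_t/b(t)$ is tight. By (4.1) and Lemma 3.1(iii), $\|\psi_{t+s}-P_s\psi_t\|_{t+s}\le C$ for $s\le1$.

Telescope over the times $t,t-1,\dots,t-\lfloor t\rfloor,0$ and use $(**)$. This gives $\|\psi_t-\Psi_t\|_t\le C$, and hence
$$\|P_k\psi_{t-k}-\Psi_t\|_t\le Ce^{-\varepsilon k}\qquad(k\le t).$$
For fixed $k$, bounded convergence gives
$$P_k\psi_{t-k}(\xi/b(t))=P_k(1-w_{\alpha,\kappa(t)})(e^{-ck}\xi)+o(1).$$
By Proposition 2.2(ii), $|1-w_{\alpha,\kappa(t)}(\xi)-\kappa(t)\xi^\alpha|\le C\xi^\delta$. So the main term differs from $\kappa(t)\xi^\alpha$ by at most $Ce^{k\delta(\mu(\delta)-c)}\xi^\delta$. Let $t\to\infty$ and then $k\to\infty$.

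*(b) implies (a).* We compare $\phi(t,\cdot)$ with the compound Poisson characteristic function $e^{-\Psi_t}$. Let $\tilde\nu_t$ be the image of $\nu_t$ under $x\mapsto x/b(t)$. By (b), the compound Poisson laws with Lévy measures $\tilde\nu_t$ are tight. Therefore
$$
\int\min(1,x^2)\,\tilde\nu_t(dx)+\Big|\int_{|x|\le1}x\,\tilde\nu_t(dx)\Big|\le C.
$$
The branching property gives
$$\nu_{t+n}\{|x|>e^{zn}y\}\ge\mathbb EK_n(z)\;\nu_t\{|x|>y\}.$$
As in (5.9), it follows that $\tilde\nu_t\{|x|>Ce^{(c'-z)n}\}\le Ce^{-jn}$ for $n\ge n_0$. By (3.5), $\int_{|x|>1}|x|^{\theta'}\tilde\nu_t(dx)$ is bounded for each $\theta'<\alpha$. If $\alpha>1$, then $\int x\,\tilde\nu_t(dx)=e^{\mu(1)t}\mathbb EX_0/b(t)$ is bounded, and hence zero. In all cases,
$$|\Psi_t(\xi/b(t))|\le C\xi^\theta\qquad(\xi\le1).$$

For large $\xi$, put $n(t)=\sup_{\xi\ge1}\xi^{-\delta}|\Psi_t(\xi/b(t))|$, which is locally bounded. Then $|\Psi_t(\xi/b(t))|\le C+n(t)\xi^\delta$ for all $\xi$. Apply $P_s$, with $s$ fixed and so large that the factor in $(**)$ is at most $1/2$. This gives $n(t+s)\le C+n(t)/2$, so $n$ is bounded.

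Since $|e^{-z}-1+z|\le2\min(|z|,|z|^2)$ for $\operatorname{Re}z\ge0$, we obtain
$$\|e^{-\Psi_t}-1+\Psi_t\|_t\le C,\qquad|1-e^{-\Psi_t(\xi/b(t))}|\le C\xi^\theta.$$
In particular $\|\phi_0-e^{-\Psi_0}\|_0\le C$. Lemma 3.1(iii) gives $\|Q_se^{-\Psi_t}-e^{-\Psi_{t+s}}\|_{t+s}\le C$ for $s\le1$. Telescoping with (3.1) and $(**)$ yields $\|\phi(t,\cdot)-e^{-\Psi_t}\|_t\le C$, and then
$$\|\phi(t,\cdot)-Q_ke^{-\Psi_{t-k}}\|_t\le Ce^{-\varepsilon k}.$$
For fixed $k$, (b) gives
$$
Q_ke^{-\Psi_{t-k}}(\xi/b(t))=\mathbb E\exp\Big(-\kappa(t)\xi^\alpha e^{-k\mathcal S(\alpha)}\sum_{v\in\mathcal L_k}\beta_v^\alpha\Big)+o(1).
$$
By (3.2), the expectation tends to $w_{\alpha,\kappa(t)}(\xi)$ as $k\to\infty$, uniformly in $t$ because $\kappa$ is bounded. This proves (a). ∎

We shall use the following change of measure. Let $\alpha<\gamma^*$, $c=\mu(\alpha)$ and $d=c-\mathcal S'(\alpha)>0$. Let $H_t$ be the compound Poisson process with jump measure $\mathbb E\sum_iA_i^\alpha\delta_{\log A_i}$. If $f(\xi)=\xi^\alpha h(-\log\xi)$, then
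$$
P_tf(1/b)=(e^{ct}/b)^\alpha\,\mathbb E\,h(\log b-H_t). \tag{5.14}
$$
Whenever $\log b(t)=ct+o(t)$, we have $(\log b(t)-H_t)/t\to d$ in $L^1$.

*Remark.* The hypotheses of [5, Theorem 2.2] give $1-\phi_0(\xi)=(\kappa+o(1))\xi^\alpha$ with $\alpha<\gamma^*$. By (5.14), condition (b) of Theorem 2.5 holds with $b(t)=e^{ct}$. This recovers the convergence proved there.

**Proof of Corollary 2.6.** Let $a$ and $\kappa$ be as in (2.6). Let $c^\pm(t)y^{-\alpha}$ be the two tails of the Lévy measure of $e^{-\kappa(t)\xi^\alpha}$. Theorem 2.5 and the convergence criterion for infinitely divisible laws give
$$\nu_t\{\pm x>ya(t)\}-c^\pm(t)y^{-\alpha}\to0,$$
locally uniformly in $y>0$. Since $\alpha\ne1$, the sum $c^++c^-$ is bounded away from $0$ and $\infty$. Hence
$$b\sim a\,(c^++c^-)^{1/\alpha},\qquad\nu_t\{x>b(t)\}=\frac{c^+(t)}{c^+(t)+c^-(t)}+o(1).$$
The last ratio converges exactly when $\arg\kappa(t)$ does. This proves the first assertion.

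For the second, write $\nu_t\{\pm x>b(t)\}=\mathbb E\sum_v\nu_0\{\pm x>b(t)/\beta_v\}$. For fixed $L$ and $\alpha<\delta<\gamma^*$, the particles with $b(t)/\beta_v\le L$ contribute at most $L^\delta e^{t\mathcal S(\delta)}b(t)^{-\delta}$, which tends to zero. So the limiting tail ratio of $X_0$ is inherited by $\nu_t$. ∎

**Proof of Proposition 2.7.** (i) Take $x^\alpha P\{\pm X_0>x\}=2\pm\sin\log\log x$ for large $x$, with $X_0$ centered if $\alpha>1$. Then $(K_\alpha)$ holds. With $b$ as in Corollary 2.6, (5.14) gives
$$\frac{\nu_t\{x>b(t)\}}{\nu_t\{|x|>b(t)\}}=\frac{2+\sin\log(dt)}4+o(1).$$
The denominator tends to one, so the criterion of Corollary 2.6 fails.

(ii) Let $m(y)=y\sin\log y$, and take $xP\{\pm X_0>x\}=1\pm\frac12m'(\log x)$ for large $x$. Then
$$1-\phi_0(\xi)=\xi\,\big(-i\,m(\log(1/\xi))+O(1)\big)\qquad(\xi\downarrow0),$$
and $(K_1)$ holds by this and (5.12). By Theorem 2.4(ii), the only possible exponent in (2.6) is one. Suppose that (2.6) holds, and put $\ell(t)=e^{ct}/a(t)$. Theorem 2.5 and (5.14) give
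$$
\kappa(t)+o(1)=\ell(t)\big(-i\,m(dt)+o(t)\big),\qquad\nu_t\{\pm x>a(t)\}=\ell(t)\big(1\pm\tfrac12m'(dt)+o(1)\big).
$$
A strictly $1$-stable law has a symmetric Lévy measure, so both tails also equal $\pi^{-1}\operatorname{Re}\kappa(t)+o(1)$.

Suppose that $\ell$ is bounded away from zero along a sequence. Along it $m(dt)=o(t)$, so $|m'(dt)|\to1$, and the two tails stay apart. This is impossible. Hence $\ell\to0$ and $\operatorname{Re}\kappa(t)\to0$.

Since $\kappa$ is slow and bounded away from zero, $\operatorname{Im}\kappa(n)$ has constant sign for large integers $n$. But the first relation gives it opposite signs along integers with $\sin\log(dn)\to1$ and with $\sin\log(dn)\to-1$. This is a contradiction.

(iii) Let $A_i\in\{0\}\cup r^{\mathbb Z}$ with $r>1$. Take a symmetric semistable, nonstable datum $\phi_0(\xi)=\exp(-\xi^\alpha k(\xi))$, where $k$ is continuous, positive and nonconstant, and $k(r\xi)=k(\xi)$. Then $(K_\alpha)$ holds. For every $b$ of rate $c$, (5.14) gives
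$$\Psi_t(\xi/b(t))=(e^{ct}/b(t))^\alpha\,\xi^\alpha\big(k(\xi/b(t))+o(1)\big).$$
Along a subsequence, $k(\cdot/b(t))$ converges to a nonconstant function. So condition (b) of Theorem 2.5 fails for every $\kappa$ bounded away from zero, and (2.6) cannot hold.

Finally, $c\ne0$. By Theorem 2.4(i)–(ii) and Proposition 2.2(i), a nonzero limit of any rescaling would be some $w_{\alpha,\kappa}$. This would imply (2.6), so there is no such limit. ∎

## References

[1] E. Aïdékon. Convergence in law of the minimum of a branching random walk. *Ann. Probab.* **41** (2013), 1362–1426.

[2] G. Alsmeyer, J. D. Biggins and M. Meiners. The functional equation of the smoothing transform. *Ann. Probab.* **40** (2012), 2069–2105.

[3] G. Alsmeyer and M. Meiners. Fixed points of the smoothing transform: two-sided solutions. *Probab. Theory Related Fields* **155** (2013), 165–199. arXiv:1009.2412.

[4] M. Bachmann. Limit theorems for the minimal position in a branching random walk with independent logconcave displacements. *Adv. in Appl. Probab.* **32** (2000), 159–176.

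[5] F. Bassetti and L. Ladelli. Self-similar solutions in one-dimensional kinetic models: a probabilistic view. *Ann. Appl. Probab.* **22** (2012), 1928–1961.

[6] J. D. Biggins. Chernoff's theorem in the branching random walk. *J. Appl. Probab.* **14** (1977), 630–636.

[7] A. V. Bobylev, C. Cercignani and I. M. Gamba. On the self-similar asymptotics for generalized nonlinear kinetic Maxwell models. *Comm. Math. Phys.* **291** (2009), 599–644.

[8] K. Bogus, D. Buraczewski and A. Marynych. Self-similar solutions of kinetic-type equations: the boundary case. *Stochastic Process. Appl.* **130** (2020), 677–693.

[9] M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. *Mem. Amer. Math. Soc.* **44** (1983), no. 285.

[10] D. Buraczewski, P. Dyszewski and A. Marynych. Solutions of kinetic-type equations with perturbed collisions. *Stochastic Process. Appl.* **159** (2023). arXiv:2208.09498.

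[11] D. Buraczewski, K. Kolesko and M. Meiners. Self-similar solutions to kinetic-type evolution equations: beyond the boundary case. *Electron. J. Probab.* **26** (2021). arXiv:1909.00459.

[12] O. Kallenberg. *Foundations of Modern Probability*, 2nd ed. Springer, 2002.

[13] K.-S. Lau. On the nonlinear diffusion equation of Kolmogorov, Petrovsky, and Piscounov. *J. Differential Equations* **59** (1985), 44–70.

[14] T. Madaule. Convergence in law for the branching random walk seen from its tip. *J. Theoret. Probab.* **30** (2017), 27–63.

[15] E. Perversi and E. Regazzini. Characterization of weak convergence of probability-valued solutions of general one-dimensional kinetic equations. *J. Stat. Phys.* **159** (2015). arXiv:1404.6124.

[16] C. Stone. On local and ratio limit theorems. *Proc. Fifth Berkeley Symp. Math. Statist. Probab.*, Vol. II, Part 2 (1967), 217–224.

[17] V. M. Zolotarev. *One-Dimensional Stable Distributions*. Amer. Math. Soc., 1986.
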